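\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\begin{document}

\noindent{\Large Simple binary Lie superalgebras of arbitrary dimension}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract:} \textit{Let $B$ be a simple binary Lie superalgebra of any dimension over any field of characteristic $\ne2,3$, and suppose that multiplication by some even element is not nilpotent. We prove that $B$ is a Lie superalgebra, or a Malcev algebra of dimension seven over its centroid, or a superalgebra $B(\Gamma,M,T)$ built from a differentially simple commutative algebra, an invertible module and a differential operator of order at most one. The non-nilpotency assumption is not needed if the even part is finite-dimensional or if $B$ is a locally finite algebra.}

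\section*{Introduction}

\noindent\textbf{Binary Lie algebras.} In a binary Lie algebra the Lie identities are required only inside two-generated subalgebras; Malcev algebras are the basic examples. Gainov~\cite{Gai} found the defining identities of this variety. Grishkov~\cite{G80} showed that its finite-dimensional simple algebras of characteristic zero are Malcev. Within the class of Malcev algebras no finiteness condition is needed: in characteristic $\neq2,3$ the simple non-Lie algebras were determined by Filippov~\cite{Fil}, and Shestakov~\cite{Sh} showed that superalgebras add no further ones.

\bigskip\noindent\textbf{Binary Lie superalgebras.} Here there is a further simple object, the superalgebra $B_2$ of dimension $(1|1)$. Grishkov, Rasskazova and Shestakov constructed prime binary Lie superalgebras~\cite{GRS22} and proved that a complex finite-dimensional simple non-Lie one with non-zero odd part has solvable even part~\cite{GRS}. Starting from this, Abdelwahab and Kaygorodov~\cite{AK} proved that $B_2$ is the only such superalgebra. This settled the Grishkov--Shestakov conjecture and the complex case of Problem~3.100(d) in~\cite{DN}. Their proof rests on Grishkov's structure theory, so it needs both finite dimension and characteristic zero.

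\bigskip\noindent\textbf{Our results.} We work in arbitrary dimension over an arbitrary field $F$ of characteristic $\ne2,3$. Call $B$ \emph{Engel} if, for every field extension $E/F$, multiplication by each even element of $E\otimes B$ is nilpotent.

\begin{theoremA}
Let $B=B_0\oplus B_1$ be a simple binary Lie superalgebra over $F$ which is not Engel. Then one of the following holds:
\begin{enumerate}
\item[\rm(1)] $B$ is a Lie superalgebra;
\item[\rm(2)] $B_1=0$ and $B$ is a non-Lie Malcev algebra of dimension seven over its centroid;
\item[\rm(3)] $B$ is isomorphic to a superalgebra $B(\Gamma,M,T)$ of Example~\ref{ex}.
\end{enumerate}
Conversely, every $B(\Gamma,M,T)$ is a simple binary Lie superalgebra which is neither Lie nor Engel, and it determines the triple $(\Gamma,M,T)$ up to isomorphism.
\end{theoremA}

In particular, a simple binary Lie algebra with one non-nilpotent multiplication operator is a Malcev algebra, whatever its dimension.

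\begin{theoremB}
Let $B$ be a simple binary Lie superalgebra over $F$. If $\dim B_0<\infty$, or if $B=B_0$ is locally finite-dimensional, then one of {\rm(1)--(3)} holds. If $\dim B_0<\infty$ and $B$ is not Lie, then $\dim B<\infty$; if moreover $\operatorname{char}F=0$, then in case {\rm(3)} $\Gamma$ is a field and $B$ is a $\Gamma$-superalgebra of dimension $(1|1)$.
\end{theoremB}

For $F=\mathbb C$ this contains the main theorems of~\cite{AK}. We do not know whether a simple Engel non-Lie binary Lie superalgebra exists; this is the one case left open in characteristic $\neq2,3$. It is related to the local nilpotency problem for binary Lie algebras with an Engel identity, which Filippov~\cite{Fil08} solved for the third Engel identity. Non-nilpotency hypotheses of the same kind occur in the theorems of Kleinfeld~\cite{Kle} on alternative rings and of Sagle~\cite{Sag} on Malcev algebras.

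From~\cite{AK} we take the idea of recovering $B$ from a weight functional. We have no Lie theorem and, in general, no eigenvectors, so we obtain the functional by localizing multilinear maps. It yields either an invariant form, and then $B$ is Malcev, or identities which lead to $B(\Gamma,M,T)$.

\section{Preliminaries}

Subspaces and ideals are graded, and elements are homogeneous. Except in Example~\ref{ex}, formula~\eqref{C} and Section~\ref{sec:vec}, where all signs are explicit, we use the sign rule. That is, multilinear formulas are written as for even elements, and the words symmetric, skew, alternating, commutative and self-adjoint have their super meaning. Put
\[
J(a,b,c)=a(bc)+b(ca)+c(ab),\qquad G(a,b,c,e)=J(ab,c,e)+J(a,b,ce).
\]
Linearizing Gainov's identity $J(a,b,ab)=0$, we see that an anticommutative superalgebra is binary Lie if and only if \emph{$G$ is alternating}. It is Malcev if it satisfies the linearization of $J(a,b,ac)=J(a,b,c)a$. We shall use the fact that a map which is symmetric in $a,b$ and skew in $b,c$ is zero.

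\begin{theorem}\label{known}
{\rm(a) (\cite{Fil,Sh})} A simple non-Lie Malcev superalgebra over $F$ has zero odd part and is seven-dimensional over its centroid.

{\rm(b) (\cite{Kuz})} A finite-dimensional binary Lie algebra in which multiplication by every element is nilpotent is a nilpotent algebra.
\end{theorem}

\begin{example}\label{ex}
Let $\Gamma$ be a commutative associative unital $F$-algebra and $M$ an invertible $\Gamma$-module. Let $T\colon M\otimes_\Gamma M\to\Gamma$ be a non-zero $F$-linear map such that
\[
D_p(g):=T(gp)-gT(p)\qquad(g\in\Gamma,\ p\in M\otimes_\Gamma M)
\]
is $\Gamma$-linear in $p$. Then each $D_p$ is a derivation. Assume that $0$ and $\Gamma$ are the only ideals stable under all $D_p$. The superalgebra $B(\Gamma,M,T)$ has even part $A=\operatorname{Im}T$, odd part $M$, and product
\[
a\cdot b=0,\qquad a\cdot y=-y\cdot a=ay,\qquad y\cdot z=T(y\otimes z)\qquad(a,b\in A,\ y,z\in M).
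\]
The choice $\Gamma=M=F$, $T=1$ gives $B_2$. In characteristic zero, $\Gamma=M=F[s]$, $T=d/ds$ gives an infinite-dimensional example. The construction is an analogue of the superalgebras of vector type (see~\cite{Sh98}); for earlier constructions of binary Lie superalgebras see~\cite{GRS22}.
\end{example}

\section{Weight functionals}

In this section and the next, $B$ is any binary Lie superalgebra and $x$ is a fixed even element \emph{of $B^2$}. We write $ta=xa$ and $J_x(a,b)=J(x,a,b)$.

\subsection{Local equalities}

Let $R$ be a commutative associative unital $F$-superalgebra and $\chi\colon R\to K$ a homomorphism to an algebraically closed field. Consider $F$-multilinear maps in variables $a,b,\ldots\in B$ with values in an $R$-module. They form a module over $R[t_a,t_b,\dots]$, where $t_a$ replaces $a$ by $ta$.

A \emph{point} assigns a \emph{weight} in $K$ to each variable; weights are listed in the order $a,b,c,e$ unless stated otherwise. An even polynomial is a \emph{unit} at a point if its value there, computed using $\chi$, is non-zero. An equality holds \emph{at the point} if it holds after multiplication by a unit. The \emph{support} of a map is the set of points at which it is non-zero. If $R$ is a field, a polynomial vanishing on the support has a power killing the map. If $R=K$ and the support is finite, the map is the sum of its \emph{components}, each supported at one point.

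The equalities $G(x,a,x,b)=0$ and $G(x,a,b,c)=G(x,c,a,b)$, together with the definition of $J$, give
\begin{gather}
t(ab)=(t_a+t_b)(ab)+J_x(a,b),\qquad (t_a-t_b)J_x(a,b)=0,\label{two}\\
(t_a-t_c)J(a,b,c)=J_x(c,ab)-J_x(a,bc).\label{three}
\end{gather}
Products are substituted into local equalities by the following rules.

\smallskip\noindent(S1) If $J_x(a,b)=0$ at $(\ga,\ga')$, for instance if $\ga\ne\ga'$, then $ab$ may be substituted for a variable of weight $\ga+\ga'$. This follows from~\eqref{two}.

\smallskip\noindent(S2) Fix the weights of all variables except $z$. Suppose that $g$ is killed by a polynomial whose leading coefficient in $t_z$ is a unit, and that $g$ vanishes whenever the weight of $z$ is a root of this polynomial. By Nakayama's lemma $g$ is killed by a unit not involving $t_z$, so anything may be substituted for $z$. The usual case is $(t_c-t_z)g=0$.

\smallskip
For $h\in B$ define an operator $\Lam(h)$ on $B$ by
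\[
\Lam(h)a=t_a(t_a-t_h)(ha)=h(t^2a)-(th)(ta).
\]
Then $\Lam(x)=t^3$, and $t\Lam(h)=\Lam(h)t+\Lam(th)$ by~\eqref{two}.

\begin{lemma}\label{ids}
We have $(t_a-t_b)(t_a-t_c)(t_b-t_c)J(a,b,c)=0$ and
\[
J_x(\Lam(h)a,b)=J_x(a,\Lam(h)b),\qquad J_x(\Lam(th)a,b)=0.
\]
Thus $J$ vanishes at points with three distinct weights, and $J_x(ab,z)=0$ for all $z$ when $a,b$ have distinct non-zero weights.
\end{lemma}

\begin{proof}
Write $t_1,t_2,t_3$ for $t_a,t_b,t_c$. Put
\[
v_1=(t_2-t_3)J_x(a,bc)=(t_2-t_3)\bigl(G(x,a,b,c)-t_1J(a,b,c)\bigr)
\]
and define $v_2,v_3$ cyclically. Then $\sum v_i=0$. By~\eqref{two}, $2t_iv_i=(t_1+t_2+t_3)v_i$. Hence $\sum t_iv_i=0$, which is the first identity. Substituting $t_3v_3=-(t_1+t_2)(v_1+v_2)$ into it gives $t_2v_1+t_1v_2=0$, and the same holds cyclically. Therefore $t_2t_3v_1=-t_1t_3v_2=t_1t_2v_3=-t_2t_3v_1$, so $t_2t_3v_1=0$. It remains to note that $J_x(a,\Lam(b)c)=-t_3v_1$ and $J_x(\Lam(b)a,c)=t_1v_3$.
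\end{proof}

\begin{lemma}\label{half}
Let $f$ be a linear map from $B$ to an $R$-module, $\beta=fJ_x$, and $\ga\ne0$. If $\beta(c,ab)=0$ at $\pm(\ga,\ga,-\ga)$, then $\beta(e,(ab)c)=0$ at $(\ga,-\ga,2\ga,2\ga)$.
\end{lemma}

\begin{proof}
We work at the last point. By Lemma~\ref{ids}, $X:=J_x(e,(ab)c)=J_x(e,a(bc))$ and $J(b,c,ae)=0$. By the same lemma and~\eqref{three},
\[
(t_a+t_b-t_e)J(ab,c,e)=X=(t_a-t_e)J(a,bc,e).
\]
Now $G(a,b,c,e)=G(b,c,a,e)$ gives $J(a,b,ce)=kX$, where $k$ has the value $3/(2\ga)\neq0$. On the other hand, $fJ(a,b,z)$ vanishes when $z$ has weight $\pm\ga$, by~\eqref{three} and the hypothesis. By Lemma~\ref{ids} and (S2), $fJ(a,b,ce)=0$.
\end{proof}

\subsection{Pairings}

An even linear map $\psi\colon B\to U$ whose image generates the $R$-module $U$ is \emph{admissible} if $t$ and all $\Lam(h)$ induce $R$-linear operators $\tau$ and $\bar\Lam(h)$ on $U$, and $\bar\Lam(tB)=0$. Then $\tau$ commutes with $\bar\Lam(h)$. We regard $U$ as an $R[\tau]$-module, give $\tau$ a value $\al\in K\setminus\{0\}$, and put $\lam(h)=\tau^{-2}\bar\Lam(h)$. Formulas containing $\lam$ are understood after multiplication by a power of the unit $\tau$. Define $d$ by
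\begin{equation}\label{dec}
\psi(ab)=\lam(a)\psi(b)-\lam(b)\psi(a)+d(a,b).
\end{equation}
The term $\lam(a)\psi(b)$ is killed by $t_a$ and by $\tau-t_b$. It follows that $(t_a-t_b)d$ is killed by $t_a$, $t_b$ and $\tau-t_a-t_b$. Hence
\[
(t_a-t_b)d=0,\qquad \psi J_x=(\tau-2t_a)d.
\]

A \emph{pairing} is an even alternating bilinear map $\beta$ from $B\times B$ to an $R$-module $S$ such that $t$ and all $\Lam(h)$ are self-adjoint and $\beta(\Lam(tB)B,B)=0$. By Lemma~\ref{ids}, $q(t_a)fJ_x$ is a pairing for every even linear map $f$ and every $q\in R_0[t]$. A pairing defines an admissible map $\psi\colon B\to U=(R\otimes B)/\operatorname{rad}\beta$. We also regard $\beta$ as a form on $U$, and omit $\psi$ inside it.

Let $\Gamma\subseteq\operatorname{End}U$ be generated by $R$, $\tau$ and all $\bar\Lam(h)$. If $\Gamma$ is commutative, we may take $R=\Gamma$ without changing $U$ or $\Gamma$: replace $\beta(u,v)$ by $(g\mapsto\beta(gu,v))\in\operatorname{Hom}_F(\Gamma,S)$.

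\begin{lemma}\label{adm}
Let $\psi$ be admissible and put $C(a,b)=[\lam(a),\lam(b)]-\lam(ab)$.
\begin{enumerate}
\item[\rm(a)] At $(\ga,\ga,\al)$ with $\ga\ne\al$ we have $(t_a-t_c)C(a,b)\psi(c)=(\tau-t_a-t_c)d(c,ab)$.
\item[\rm(b)] At $(\ga,-\ga)$ with $\ga\ne0,\pm\al$ we have $\lam(ab)=0$, unless $\ga=\pm\al/2$ and $d\ne0$ at $(\al/2,\al/2)$.
\item[\rm(c)] At $(\al,\al,-\al)$ we have
\[
(\tau-t_a-t_c)d(c,ab)=(t_a-t_c)\bigl(\lam(ac)\psi(b)-\lam(bc)\psi(a)\bigr),
\]
and $t_a-t_b$ kills both sides.
\item[\rm(d)] If $d=0$ at $(0,0)$, then $\tau d(a,\Lam(h)b)=\lam(h)d(a,t^3b)$ at $(-\al,-\al)$, with a unit independent of $h$.
\item[\rm(e)] Let $\psi$ come from a pairing and let $V\subseteq R\otimes B$ be $t$-stable. If $d|_{V\times B}=0$ at $(-\al,-\al)$, then $\lam(ac)$, restricted to $c\in V$, vanishes at $(\al,-\al)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{dec}, $\psi J(a,b,c)=C(a,b)\psi(c)+d(c,ab)$. Also $J_x(a,bc)=0$, since $\ga\ne\ga+\al$. Apply $\psi$ to~\eqref{three}.

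(b) At $(\ga,-\ga,\al)$ we have $J=0$, so $\lam(ab)\psi(c)=\psi((ab)c)=d(a,bc)+d(b,ca)$. The last two terms have weights $(\pm\ga,\al\mp\ga)$, and $d$ is supported on the diagonal.

(c) Here $\psi J(a,b,c)=\lam(ac)\psi(b)-\lam(bc)\psi(a)+d(c,ab)$ and $J_x(a,bc)=0$; apply~\eqref{three}. By~\eqref{two}, the unit $t_c-t_a-t_b$ kills $(t_a-t_b)d(c,ab)$.

(d) Give $a,b,h$ the weights $-\al,-\al,0$ and put $m=d(a,hb)$. At $(-\al,-\al)$ the map $d$ is a unit multiple of $\psi J_x$. So Lemma~\ref{ids} gives $t_hm=0$, $t_b^2m=d(a,\Lam(h)b)$ and $d(b,ha)=-m$. Since $d(h,ab)=0$, formula~\eqref{three} for $(a,b,h)$ reads
\[
t_a\bigl(\lam(h)d(a,b)-2m\bigr)=(\tau-2t_a)m .
\]
Multiply by $t_b^2$. Both sides of the resulting formula in (d) are killed by $t_h$, so the unit may be chosen free of $t_h$.

(e) By (c), the map $\beta(\lam(ac)b,e)$, $c\in V$, is symmetric in $a,b$ at $(\al,\al,-\al,\al)$. It is skew in $b,e$, so it vanishes there.
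\end{proof}

\begin{definition}
A \emph{character} of a pairing is a homomorphism $\chi$ from $\Gamma$ to an algebraically closed field with $\al:=\chi(\tau)\ne0$. Local equalities then refer to this $\chi$. Its \emph{weight functional} is $\theta(h)=\al^{-1}\chi(\lam(h))$, and we put $\ka(a,b)=\theta(ab)$.
\end{definition}

We have $\theta(x)=1$ and $\theta(tB)=0$. Since $x\in B^2$, it follows that
\begin{equation}\label{kappa}
\ka\ne0,\qquad \theta J_x=-(t_a+t_b)\ka,\qquad (t_a^2-t_b^2)\ka=0.
\end{equation}
If $q$ is a unit at $\al$, then $\chi$ is also a character of $q(t_a)\beta$, with the same $\theta$. We shall use the condition
\begin{equation}\label{L}
\beta(a,bc)\text{ is alternating at }(\al,\al,\al).
\end{equation}

\begin{lemma}\label{comm}
Let $\beta$ be a pairing satisfying~\eqref{L}, where $\al\neq0$.
\begin{enumerate}
\item[\rm(a)] After multiplying $\beta$ by a unit $q(t_a)$, the superalgebra $\Gamma$ is commutative.
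\item[\rm(b)] For a character extending the given values on $R[\tau]$, we have $\ka=0$ at $(\ga,\ga)$ for all $\ga\ne\al$.
\item[\rm(c)] If $\beta\ne0$ at $(\al,\al)$, then $\beta$ has a character which is non-zero on every unit $q(\tau)$. In particular,~\eqref{L} holds for this character too.
\end{enumerate}
\end{lemma}

\begin{proof}
At $(\al,\al,\al)$ the map $\beta(a,J_x(b,c))=(t_a-t_b-t_c)\beta(a,bc)$ is a unit multiple of $\beta(a,bc)$, and $t_b-t_c$ kills it. By~\eqref{L} it is killed there by all differences of $t_a,t_b,t_c$ and is alternating. Multiplying it by a suitable symmetric unit, we obtain a map $W$ which is alternating globally. Then $W$ factors through $U^3$. By~\eqref{two} and Lemma~\ref{ids}, the operators $\tau$ and $\bar\Lam(h)$ can be moved between its last two arguments, hence between any two.

The map $\beta(e,d(c,z))$ is a unit multiple of $W(e,c,z)$ when $e,c$ have weight $\al$, for arbitrary $z$. So Lemma~\ref{adm}(a) provides a polynomial $q(t_a,t_b,\tau)$, a unit at $(\ga,\ga,\al)$, with the following property: for each value $E=(qC)(a,b)\in\Gamma$ there is $z\in U$ of the same parity such that
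\[
\beta(e,Ec)=W(e,c,z)\qquad\text{for all }e,c.
\]
Thus $E$ is self-adjoint. Its skew-adjoint part is $q(0,0,\tau)[\lam(a),\lam(b)]$, so the case $\ga=0$ proves (a).

For (b) we may assume that $\Gamma$ is commutative. If $E$ is odd, then $\chi(E)=0$. If $E$ is even, then $\beta(e,Ez)=W(e,z,z)=0$, so $Ez=0$. Hence $\beta(e,E^2c)=W(e,c,Ez)=0$, and again $\chi(E)=0$. This proves (b).

For (c), the localization of $\Gamma$ at the units $q(\tau)$ is commutative and non-zero, so it maps to an algebraically closed field.
\end{proof}

\subsection{Regular weight functionals}

An even linear map $f$ from $B$ to an $R$-module is \emph{reduced} if, for some $\delta\in R_0$ and $m\geq0$,
\[
f(ta)=\delta f(a),\qquad (t_at_b)^m(t_a-t_b)f(ab)=0.
\]
When comparing $\delta$ with weights, we mean $\chi(\delta)$. Every admissible map is reduced over $R[\tau]$, with $\delta=\tau$.

\begin{definition}
A pair $(f,\al)$ is \emph{regular} if $f$ is reduced, $\al\ne0$, $\delta\ne\al,2\al$, and $f(ab)\ne0$ at $(\al,\al)$. A weight functional is \emph{regular of weight $\al$} if it comes from a character of $fJ_x$ for which $(f,\al)$ is regular.
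\end{definition}

\begin{lemma}\label{red}
Let $f$ be reduced, $\beta=fJ_x$ and $\al\ne0,\delta$.
\begin{enumerate}
\item[\rm(a)] If $\ga\ne\al$, then $\beta(c,ab)=0$ at $(\ga,\ga,\al)$, that is, $d=0$ at $(\ga,\ga)$, unless $\delta=\ga+\al$ or $\delta=\ga=-\al$.
\item[\rm(b)] If $\delta\ne2\al$, then~\eqref{L} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{two}, $(t_c(\delta-t_c))^m$ kills $(t_c-t_z)f(cz)$. So when $c$ has weight $\al$,
\begin{equation}\label{bal}
\beta(c,ab)=(\delta-2t_c)f(c(ab)).
\end{equation}
Put $p_1=f(a(bc))$, $p_2=f(b(ca))$ and $p_3=f(c(ab))$.

(a) Off the diagonal, $f(ab)$ is supported at $(0,\delta)$ and $(\delta,0)$. So $p_1=p_2=0$ unless $\delta=\ga=-\al$. Also $\beta(a,bc)=0$. Then~\eqref{three} gives $(\delta-t_a-t_c)p_3=0$.

(b) The unit $t_c-t_a-t_b$ kills $(t_a-t_b)\beta(c,ab)$, so $(t_a-t_b)p_3=0$ by~\eqref{bal}, and the same holds cyclically. Now~\eqref{three} becomes $(\delta-t_a-t_c)(p_1-p_3)=0$. Hence $p_1=p_2=p_3$. This map is alternating and is killed by all differences of $t_a,t_b,t_c$, which gives~\eqref{L}.
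\end{proof}

By Lemmas~\ref{red}(b) and~\ref{comm}(c), a regular pair gives rise to a regular weight functional.

\begin{proposition}\label{supp}
If $\theta$ is regular of weight $\al$, then the support of $\ka$ is contained in $\{(\al,\al),(\al,-\al),(-\al,\al)\}$.
\end{proposition}

\begin{proof}
By~\eqref{kappa} and Lemmas~\ref{comm}(b) and~\ref{adm}(b), it remains to exclude $\pm(\ga,-\ga)$ for $\ga=\al/2$, and we may assume that $d\ne0$ at $(\ga,\ga)$. Lemma~\ref{red}(a) then gives $\delta=3\ga$. As $3\ga\ne0,\pm\ga$, the same lemma with $\mp\ga$ in place of $\al$ verifies the hypothesis of Lemma~\ref{half}. So $\lam(ab)=0$ at $(\ga,-\ga)$.
\end{proof}

For $\ep=\pm\al$, let $\ka_\ep$ be the component of $\ka$ at $(\ep,-\ep)$.

\begin{lemma}\label{desc}
Let $\theta$ be regular of weight $\al$; make $\Gamma$ commutative and take $R=\Gamma$. Suppose that $d\ne0$ at $(-\al,-\al)$, as is the case if $\ka_\al\ne0$. Then $\theta$ is also regular of weight $-\al$, and
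\[
\ka=\ka_\al+\ka_{-\al},\qquad \ka_\al(a,\Lam(h)c)=\theta(h)\ka_\al(a,t^3c).
\]
\end{lemma}

\begin{proof}
That $\ka_\al\neq0$ implies the hypothesis is Lemma~\ref{adm}(e). The pair $(\psi,-\al)$ is regular. By Lemma~\ref{red}(a), $d=0$ at $(0,0)$. So by Lemma~\ref{adm}(d) there is a unit $q$ at $-\al$ such that the radical $V\subseteq\Gamma\otimes B$ of $\beta'=q(t_a)\psi J_x$ contains all elements
\begin{equation}\label{rad}
\tau^3\otimes\Lam(h)c-\bar\Lam(h)\otimes t^3c.
\end{equation}
Mark the objects attached to $\beta'$ by primes. Then $\tau^3\bar\Lam'(h)=\bar\Lam(h)\tau'^3$, so $\Gamma'[\tau^{-1}]$ is a quotient of the polynomial ring $\Gamma[\tau^{-1}][\tau']$. The kernel contains no unit at $-\al$, since $\beta'\ne0$ at $(-\al,-\al)$. Hence $\chi$ extends to a character with $\tau'\mapsto-\al$, and its weight functional is again $\theta$.

Proposition~\ref{supp}, for both weights, gives the first formula. For the second, use Lemma~\ref{adm}(e) for $V$, apply $\chi$, and evaluate on the elements~\eqref{rad}.
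\end{proof}

\begin{proposition}\label{exist}
If $J(t^kB,B,B)\ne0$ for all $k$, then there is a regular weight functional.
\end{proposition}

\begin{proof}
\step1 We show that $J_x\ne0$ at $(\al,\al)$ for some $\al\ne0$.

Otherwise $J_x$ is supported at $(0,0)$. By (S1), $J_x(a,bc)$ then vanishes except possibly at the points $(0,\ga,-\ga)$. By Lemma~\ref{ids} and~\eqref{three}, all differences of $t_a,t_b,t_c$ kill $J$ at every non-zero point. By hypothesis, $J\ne0$ at some $(\al,\al,\al)$ with $\al\ne0$. For any $\al\ne0$ consider
\[
J(ab,c,e)=-J(a,b,ce)-J(ac,b,e)-J(a,c,be)
\]
at $(\ga,\ga',\al,\al)$. The terms on the right vanish unless $(\ga,\ga')$ is $(2\al,2\al)$, $(0,\al)$ or $(\al,0)$, respectively. In the first case the left side vanishes. In the second, $J(ab,c,e)=-J(ac,b,e)$ is killed by $t_a+t_b-t_e$ and by $t_b-t_e$, hence by $t_a$. The third case is symmetric. It follows that
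\[
J(\Lam(ta)b,c,e)\qquad\text{and}\qquad J(\Lam(a)b,c,e)+J(\Lam(a)c,b,e)
\]
vanish wherever $e$ has non-zero weight.

So for large $k$ the map $\beta(a,b)=J(a,b,t^k\,\cdot\,)$ is a pairing over $F$. It is non-zero at some $(\al,\al)\neq(0,0)$ and has $d=0$, so it satisfies~\eqref{L} and has a character. The corresponding $\ka$ vanishes at $(\al,\al)$ by~\eqref{kappa}, and elsewhere by Lemmas~\ref{comm}(b) and~\ref{adm}(b),(e). This contradicts $\ka\ne0$.

\step2 We show that there is a regular pair.

Suppose not, and take $\beta=J_x$ over $F$. Its map $\psi$ is reduced. So for every value $\al\ne0$ of $\tau$, the map $d$ vanishes at $(\ga,\ga)$ unless $\ga\in\{0,\al,\al/2\}$. By Lemmas~\ref{adm}(b),(e) and~\ref{half}, $\lam(ab)=0$ at $(\ga,-\ga)$ whenever $\ga,\al\ne0$. Hence $f=\tau^m\bar\Lam\colon B\to\operatorname{End}U$ is reduced for large $m$, with $\delta=0$. As there is no regular pair, $f(ab)$ is supported at $(0,0)$. Thus, for some $k$,
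\begin{equation}\label{nil}
t^m\Lam((t^ka)b)B\subseteq\operatorname{rad}J_x\qquad(a,b\in B).
\end{equation}

Take $\al$ from Step 1. If $d=0$ at $(\al,\al)$, then $J_x$ satisfies~\eqref{L}. Otherwise the pairing $\psi J_x$ over $F[\tau]$ is non-zero at $(\al,\al)$, and it satisfies~\eqref{L}. Indeed, $\lam(ab)=0$ at $(\al,\al)$, so~\eqref{bal} holds for $\psi$ at $(\al,\al,\al)$; the proof of Lemma~\ref{red}(b) used only this, $\al\ne0$ and $\delta\ne2\al$.

In either case Lemma~\ref{comm} gives a character with $\ka=0$ at $(0,0)$. But~\eqref{nil} gives $t_a^k\ka=0$. So $\ka=0$, a contradiction.
\end{proof}

\section{The two types of weight functionals}

\subsection{An invariant form}

\begin{proposition}\label{malcev}
If some regular weight functional $\theta$ of weight $\al$ has $\ka_\al\ne0$, then $B$ has an ideal $I$ such that $x\notin I$ and $B/I$ is Malcev.
\end{proposition}

\begin{proof}
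For $\ep=\pm\al$, let $Y_\ep$ be the space of $F$-linear maps $\vp\colon B\to K$ which are killed by a power of $t-\ep$ and satisfy $\vp(\Lam(h)a)=\theta(h)\vp(t^3a)$. Lemma~\ref{desc}, applied for $\al$ and then for $-\al$, shows that $\ka=\ka_\al+\ka_{-\al}$ and that $\ka_\ep(\cdot,c)\in Y_\ep$. By~\eqref{kappa}, $(t_a+t_b)\ka=0$ and $\theta J_x=0$.

Each $\vp\in Y_\ep$ is a coordinate of the admissible map from $B$ to the dual of the $K$-span of the $\vp t^i$. For this map $\lam(h)=\theta(h)\tau$, and $\tau$ has the value $\ep$. Let $d_\vp$ be the corresponding coordinate of $d$.

\step1 We show that $(t_a-\ep)\ka_\ep=0$.

By Lemma~\ref{adm}(c), for all $\vp\in Y_\ep$,
\begin{equation}\label{sk}
(t_a-t_b)\bigl(\ka_\ep(a,c)\vp(b)-\ka_\ep(b,c)\vp(a)\bigr)=0.
\end{equation}
Multiplication by $\tau-t_a$ gives $(t_a-t_b)^2\ka_\ep(a,c)\vp(b)=0$. Put $n=t-\ep$. If the claim fails, the span of the $\ka_\ep(\cdot,c)$ contains $\vp$ with $\vp n\ne0=\vp n^2$. Then $0=(t_a-t_b)^2\vp(a)\vp(b)=-2\vp(na)\vp(nb)$, which is impossible.

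Now~\eqref{sk} shows that $\ka_\ep(a,c)\vp(n^jb)$ is skew in $a,b$ for all $\vp\in Y_\ep$ and $j\ge1$. So at $(\ep,\ep,-\ep)$, Lemma~\ref{adm}(c) takes the form
\begin{equation}\label{cross}
d_\vp(c,ab)=2\ep\bigl(\ka(a,c)\vp(b)-\ka(b,c)\vp(a)\bigr)+\sum_{j\ge1}k_j\,\ka(a,c)\vp(n^jb),\qquad k_j\in K.
\end{equation}

\step2 We compute $\ka(a,bc)$.

At $(\ga,\ga,\ep)$ with $\ga\ne\ep$ we have $\theta J=0$ by~\eqref{three}. Also $\ka(a,bc)=\ka(b,ca)=0$, since $(\ga,\ga+\ep)\ne\pm(\al,-\al)$. Hence $\ka(c,ab)=0$ there. Together with~\eqref{dec} this gives
\begin{equation}\label{triple}
\ka(a,bc)=\theta(b)\ka(a,tc)-\theta(c)\ka(a,tb)+P_\al(a,b,c)+P_{-\al}(a,b,c),
\end{equation}
where $P_\ep$ is supported at $(\ep,\ep,\ep)$.

\step3 We show that $P_{-\ep}$ is alternating.

Choose $\vp=\ka_\ep(\cdot,c_0)\ne0$. By Step 2, $d_\vp$ is supported at $(-\ep,-\ep)$. By Lemma~\ref{adm}(d), $\vp'=d_\vp(z,\cdot)$ lies in $Y_{-\ep}$ for every $z$. Give $a$ the weight $\ep$ and $u,v,z$ the weight $-\ep$. Since $\vp n=0$, formula~\eqref{cross} gives
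\[
\vp'(wa)=2\ep\bigl(\ka(w,z)\vp(a)-\ka(a,z)\vp(w)\bigr)
\]
for $w$ of weight $\ep$. Both sides are killed by $t_w-t_a$, the left one because it equals $d_{\vp'}(w,a)$. So we may put $w=uv$. On the other hand,~\eqref{cross} for $\vp'$ gives
\[
\vp'((uv)a)=2\ep\bigl(\ka(a,u)d_\vp(v,z)+\ka(a,v)d_\vp(z,u)\bigr)+\cdots.
\]
The omitted terms are multiples of $\ka(u,a)d_\vp(z,(t+\ep)^jv)$ with $j\ge1$. They are skew in $u,v$ and in $v,z$, hence alternating in $u,v,z$. Comparing the two formulas, we find that $\ka(uv,z)\vp(a)$ is the cyclic sum of $\ka(a,u)d_\vp(v,z)$ plus alternating terms. This proves the claim.

\step4 Put $\langle a,b\rangle=\al^2\theta(a)\theta(b)+\ka(ta,b)$. This form is symmetric, and $\langle x,x\rangle\ne0$. By~\eqref{triple} and Step 1,
\[
\langle a,bc\rangle=\al^2\bigl(\theta(a)\ka(b,c)+\theta(b)\ka(c,a)+\theta(c)\ka(a,b)\bigr)+\al P_\al-\al P_{-\al},
\]
which is alternating. So the form is invariant, its radical $I$ is an ideal, and $\langle J(a,b,c),e\rangle$ is alternating. The binary Lie identity gives $J(a,b,ac)=J(a,ab,c)$. Therefore, in the Grassmann envelope,
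\[
\langle J(a,b,ac),e\rangle=-\langle J(a,b,ae),c\rangle=\langle J(a,b,c),ae\rangle=\langle J(a,b,c)a,e\rangle .
\]
Hence $B/I$ is Malcev.
\end{proof}

\subsection{A commutative action of the even part}

\begin{proposition}\label{vect}
Suppose that regular weight functionals exist and that none of them satisfies the hypothesis of Proposition~\ref{malcev}. Then $B$ has an ideal $I$ such that $x\notin I$ and $B/I$ satisfies
\begin{equation}\label{C}
ab=0,\qquad a(by)=b(ay),\qquad (ay)z=y(az)\qquad(a,b\text{ even},\ y,z\text{ odd}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\al\in K$ be the weight of a regular weight functional. Let $\mathcal F$ be the class of even linear maps $f$ from $B$ to $K$-superspaces such that $f(x)\ne0$, $f(tB)=0$ and $f(ab)$ is supported at $(\al,\al)$. It is non-empty by Proposition~\ref{supp}. We enlarge $K$ when necessary.

For $f\in\mathcal F$ the pair $(f,\al)$ is regular, with $\delta=0$. We use the pairing $\beta(a,b)=f(ab)$, a unit multiple of $fJ_x$. Here $\tau-\al$ is nilpotent, so units are invertible on $U$ and $\Gamma$ is commutative.

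\step1 We show that $d(a,b)=\psi(a)\circ\psi(b)$ for a $\Gamma$-bilinear product $\circ$ on $U$ with $\beta(a,b\circ c)$ alternating, and that $\lam\in\mathcal F$.

By Lemma~\ref{red}(a), $d$ is supported at $\pm(\al,\al)$. Suppose that its component at $(-\al,-\al)$ is non-zero. Choose a character of $\Gamma$ vanishing on the annihilator of this component. Then Lemma~\ref{desc} applies and gives $\ka_\al\ne0$, contrary to the hypothesis.

So $d$ is supported at $(\al,\al)$, and $\beta(a,d(b,c))$ is alternating by~\eqref{L}. It is an invertible multiple of the map $W$ in Lemma~\ref{comm}, which proves the assertion about $\circ$. In particular, $d(c,ab)=0$ when $a,b$ have the same weight $\ga\ne\al$. Now Lemma~\ref{adm}(a),(b),(e) shows that $\lam(ab)$ is supported at $(\al,\al)$. Finally, $\lam(x)=\tau\ne0$.

From now on we omit $\psi$ on the right-hand sides.

\step2 We show that
\begin{equation}\label{four}
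\beta(\lam(ab)c,e)+\beta(\lam(ce)a,b)\quad\text{is alternating.}
\end{equation}
If $c,e$ have weight $\al$ and $z$ is arbitrary, then~\eqref{dec} gives $fJ(z,c,e)=3\beta(z,c\circ e)-2\beta(\lam(z)c,e)$. In $fG(a,b,c,e)$ at $(\al,\al,\al,\al)$ the terms $3\beta(a\circ b,c\circ e)$ and $3\beta(c\circ e,a\circ b)$ cancel. This proves~\eqref{four} at the only possible point of its support.

\step3 We show that the weight functional $\theta$ of a character $\chi$ of $\Gamma$ vanishes on $B_0B_0$.

Mark the objects attached to $\lam\in\mathcal F$ by primes, so that $\beta'(a,b)=\lam(ab)$. Give $h$ the weight $0$ and $a,b,c$ the weight $\al$. By~\eqref{dec}, for arbitrary $z$,
\[
\psi J(a,b,c)=\sum_{\rm cyclic}\bigl(a\circ(b\circ c)-\lam(bc)a\bigr),\qquad \psi J(h,a,z)=-\lam(h)\,a\circ z .
\]
Hence
\[
\psi G(h,a,b,c)=\lam(h)Z+\beta'(\lam'(h)a,c)\,b-\beta'(\lam'(h)a,b)\,c,
\]
where $Z=b\circ(c\circ a)+c\circ(a\circ b)-\lam(bc)a$. The right side is supported at this one point, so it is alternating in $a,b,c$ globally. Subtract $\lam(h)\tau^{-1}$ times its value for $h=x$. We find that $\sigma(c,a)b+\sigma(a,b)c$ is alternating, where
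\[
\sigma(a,b)=\beta'(\lam'(h)a,b)-\lam(h)\tau^{-1}\beta'(ta,b).
\]
Since $\sigma$ is skew, $\sigma(a,b)c$ is alternating too.

Let $h,a,b$ be even. Then $\sigma(a,b)a=0$, so $\sigma(a,b)^2c=\sigma(b,c)\sigma(a,b)a=0$ for all $c$. Hence $\chi(\sigma(a,b))=0$. For $\theta\in\mathcal F$, with operators $\lam_\theta$, this means that
\[
\ka(\lam_\theta(h)a,b)=\theta(h)\ka(ta,b)\qquad(h,a,b\in B_0).
\]
Now use~\eqref{four} for $\theta$, extended to $K\otimes B_0$, with $c=a$ and $e=b$. It gives $\ka(a,b)\ka(ta,b)=0$. So one of these two polynomial functions on $(K\otimes B_0)^2$ is zero. As $t$ acts invertibly on $K[t]\ka$, in either case $\ka(B_0,B_0)=0$.

\step4 Put $f_0=\theta$, and let $f_{n+1}\in\mathcal F$ be the map $\lam$ attached to $f_n$. Write $\beta_n,\psi_n,U_n$ for the other objects attached to $f_n$. We claim that $f_n(B_1)=f_n(B_0B_0)=0$ for all $n$. This holds for $n=0$. If it holds for $n$, then $\psi_n(B_0)=0$, so $U_n$ is purely odd and $f_{n+1}(B_1)=0$. Take $a,b$ even and $c,e$ odd in~\eqref{four} and interchange $b$ and $c$. This gives $f_{n+1}(ab)=0$ and proves the claim.

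Let $I=\bigcap_n(\ker f_n\cap\ker\psi_n)$, so that $x\notin I$. The product $\circ$ on $U_n$ is zero by parity, and thus
\[
f_n(ab)=\beta_n(\psi_na,\psi_nb),\qquad \psi_n(ab)=f_{n+1}(a)\psi_n(b)-f_{n+1}(b)\psi_n(a).
\]
So $I$ is an ideal. It contains $B_0B_0$. The other two identities~\eqref{C} hold modulo $I$ because the operators $f_{n+1}(a)$ commute and are self-adjoint.
\end{proof}

\section{The superalgebras $B(\Gamma,M,T)$}\label{sec:vec}

In this section the superalgebra product is written with a dot, $a,b$ are even, and $y,z,v,w$ are odd. We abbreviate $y\otimes z$ to $yz$. An ideal of $\Gamma$ is \emph{stable} if all $D_p$ preserve it. For any multiplication of the form given in Example~\ref{ex}, with $T(yz)$ symmetric, we have
\[
J(a,b,\cdot)=0,\qquad J(a,y,z)=-2T(ayz),\qquad J(y,z,w)=-T(yz)w-T(zw)y-T(wy)z .
\]
Hence $G$ vanishes when at least two arguments are even, and
\begin{align}
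G(a,y,z,w)&=aJ(y,z,w)-D_{yw}(a)z-D_{yz}(a)w,\label{G3}\\
G(y,z,v,w)&=-2T\bigl(T(yz)vw+T(vw)yz\bigr).\label{G4}
\end{align}

\begin{proposition}\label{conv}
$B(\Gamma,M,T)$ is a simple binary Lie superalgebra which is neither Lie nor Engel. Its even part $A$ generates the algebra $\Gamma$.
\end{proposition}

\begin{proof}
Since $M$ is invertible, permutations act trivially on its tensor powers. So $D_{yz}(a)w$ is symmetric in $y,z,w$, and hence so is~\eqref{G3}. Similarly $D_p(g)q=D_q(g)p$ for $p,q\in M^{\otimes2}$. Thus $T(p)q+T(q)p$ factors through $M^{\otimes4}$, and~\eqref{G4} is symmetric. So the superalgebra is binary Lie.

Let $\Gamma'$ be the subalgebra generated by $A$. The elements $D_p(a)=T(ap)-aT(p)$ with $a\in A$ span an ideal $\mathfrak a$ of $\Gamma$ contained in $\Gamma'$. It is stable, because $D_p(\Gamma')\subseteq\mathfrak a$. If $\mathfrak a\ne0$, then $\Gamma'=\Gamma$. If $\mathfrak a=0$, then $D_p(T(gp))=0$ gives $D_p^2(g)+T(p)D_p(g)=0$. Replacing $g$ by $g^2$ yields $D_p(g)^2=0$. So the $D_p(g)$ generate a stable nil ideal, and they vanish. Then $\Gamma$ is a field and $A=\Gamma$. In both cases $\Gamma'=\Gamma$.

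Let $I$ be a non-zero ideal. Then $I_1\ne0$, since $A$ acts faithfully. As $I_1$ is a $\Gamma$-submodule, $I_1=\mathfrak bM$ for an ideal $\mathfrak b\ne0$. We have $T(\mathfrak bM^{\otimes2})\subseteq I_0\subseteq\mathfrak b$, so $\mathfrak b$ is stable. Hence $I_1=M$ and $I_0=A$.

Finally, the stable ideal $\Gamma A$ equals $\Gamma$. So some $a\in A$ is not nilpotent, and $J(A,M,M)\ne0$.
\end{proof}

\begin{proposition}\label{recog}
A simple binary Lie superalgebra $B=A\oplus M$ satisfying~\eqref{C} is isomorphic to some $B(\Gamma,M,T)$.
\end{proposition}

\begin{proof}
We have $M\cdot M=A$ and $A\cdot M=M$. The annihilator of $M$ in $A$ is an ideal, so it is zero. Identify $A$ with its image in $\operatorname{End}M$, and let $\Gamma$ be the commutative unital algebra it generates. By~\eqref{C}, $T(yz)=y\cdot z$ is well defined on $M\otimes_\Gamma M$.

By~\eqref{G3}, $D_{yz}(a)w$ is symmetric in $y,z,w$ for $a\in A$. It is $\Gamma$-linear in $w$, so $D_p(a)$ is $\Gamma$-linear in $p$. The formula $D_p(gh)=D_{hp}(g)+gD_p(h)$ extends this to all elements of $\Gamma$.

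If $\mathfrak b\ne0$ is a stable ideal, then $(A\cap\mathfrak b)\oplus\mathfrak bM$ is a non-zero ideal of $B$. So $\mathfrak b$ contains the stable ideal $\mathfrak m=\Gamma A$. Since $\mathfrak m^2M=M$, we get $\mathfrak m=\mathfrak m^2$.

We claim that $\mathfrak m=\Gamma$. This is a case of a theorem of Posner~\cite{Pos}; here is a proof. Take $0\ne g\in\mathfrak m$. Its iterated derivatives, including $g$, generate $\mathfrak m$. So $g$ is a $\Gamma$-combination of products of two derivatives of $g$. These have orders at most some $r$ and involve a finite set of the $D_p$. Let $\mathfrak c$ be generated by the derivatives of $g$ of order $\le3r$ with respect to this set. Using the expression for $g$ twice, we write each generator of $\mathfrak c$ in terms of products of four derivatives of total order $\le9r$. At least two factors of each product lie in $\mathfrak c$, so $\mathfrak c=\mathfrak c^2$. Being finitely generated, $\mathfrak c$ is generated by an idempotent. Hence it is stable and equals $\mathfrak m$. The idempotent is $1$ because $\mathfrak mM=M$. So $0$ and $\Gamma$ are the only stable ideals.

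It remains to show that $M$ is invertible. If all $D_p$ vanish, then $\Gamma$ is a field and $T$ is a non-degenerate symmetric $\Gamma$-bilinear form. By~\eqref{G4}, $T(yz)T(vw)$ is symmetric, so $\dim_\Gamma M=1$. Otherwise the $D_p(a)$ span a non-zero stable ideal, and $1=\sum_iD_{y_iz_i}(a_i)$. By symmetry,
\[
D_{y_iz_i}(a_i)w=D_{y_iw}(a_i)z_i\qquad(w\in M).
\]
Summing over $i$ shows that $M$ is finitely generated and projective. At each prime some $D_{y_iz_i}(a_i)$ is invertible, so $M$ is locally cyclic. As $M$ is faithful, it is invertible.
\end{proof}

\section{Proof of Theorems A and B}

\begin{lemma}\label{nucl}
In a binary Lie superalgebra $B$ put $N=\{n: J(n,B,B)=0\}$ and $N'=\{n\in N: nB\subseteq N\}$. Then $N'$ is an ideal. If $t$ is multiplication by an even element and $t^kB\subseteq N$, then $t^{3k}B\subseteq N'$.
\end{lemma}

\begin{proof}
For $n\in N$ the map $J(na,b,c)=G(n,a,b,c)$ is alternating in $a,b,c$. If $n\in N'$, then $(na)b-(nb)a=n(ab)\in N$. So $J((na)b,c,e)$ is symmetric in $a,b$ and skew in $b,c$, hence zero. Thus $na\in N'$.

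Now restrict $J(na,b,c)$ to $n\in t^kB$. It is killed by $t_b^k$, hence by $t_a^k$. Since $t(na)=(t_n+t_a)(na)$, it is also killed by $(t_n+t_a)^k$. So it is killed by $t_n^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $B$ is not Lie. Choose an extension $E/F$ and an even $x\in B_E=E\otimes B$ for which $t$ is not nilpotent. Then $x\in B_E^2$. By simplicity, $N'(B_E)=E\otimes N'(B)=0$. So Lemma~\ref{nucl} gives $J(t^kB_E,B_E,B_E)\ne0$ for all $k$.

By Propositions~\ref{exist}, \ref{malcev} and~\ref{vect} over $E$, there is a proper ideal $I$ of $B_E$ such that $B_E/I$ is Malcev or satisfies~\eqref{C}. Since $I\cap B=0$, the same is true of $B$. Theorem~\ref{known}(a) and Proposition~\ref{recog} give (2) and (3), respectively.

The converse is Proposition~\ref{conv}. It also shows how to recover the triple: $M$ is the odd part, $\Gamma$ is generated by the action of the even part on $M$, and $T$ is the product.
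\end{proof}

\begin{proof}[Proof of Theorem B]
We show that $B$ is not Engel. Suppose that it is. If $B=B_0$ is locally finite-dimensional, then it is locally nilpotent by Theorem~\ref{known}(b), and a locally nilpotent algebra is not simple.

Let $B_0$ have a finite basis, with multiplication operators $L_1,\dots,L_m$ on $B$. The identity $J(a,b,ac)=J(a,ab,c)$ shows that $[L_i,L_j]L_k+[L_k,L_j]L_i$ is a combination of shorter words. So a word $L_iL_jL_k$ with $i>j$ and $i\ge k$ is a combination of shorter words and lexicographically smaller ones. In a word without such subwords, the upper letters of successive descents strictly increase. Such a word therefore consists of at most $m+1$ non-decreasing blocks. Each $L_i$ is nilpotent, so the $L_i$ generate a finite-dimensional algebra.

Thus $B_1$ is a sum of $B_0$-submodules $V$ of bounded dimension. Theorem~\ref{known}(b) applies to the split null extensions $B_0\ltimes V$. It shows that $B_0$ is nilpotent and acts nilpotently on $B_1$. This contradicts $B=B^2$. So Theorem A applies in both cases.

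Finally, let $B=B(\Gamma,M,T)$ with $\dim A<\infty$. In the proof of Proposition~\ref{conv} either $\Gamma=A$, or $\Gamma=\mathfrak a\subseteq A+A^2$, the square being taken in $\Gamma$. So $\Gamma$ and $M$ are finite-dimensional. In characteristic zero the radical of $\Gamma$ is stable, hence zero. Then $\Gamma$ is separable, all $D_p$ vanish, $\Gamma=A$ is a field, and $\dim_\Gamma M=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} H. Abdelwahab, I. Kaygorodov, Simple finite-dimensional binary Lie superalgebras, arXiv:2610.30386.
\bibitem{DN} Dniester Notebook: unsolved problems in the theory of rings and modules, in: Non-associative algebra and its applications, Lect. Notes Pure Appl. Math. 246 (2006).
\bibitem{Fil} V. T. Filippov, Central simple Malcev algebras, Algebra and Logic 15 (1976).
\bibitem{Fil08} V. T. Filippov, Binary Lie algebras satisfying the third Engel condition, Siberian Math. J. 49 (2008), 744--748.
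\bibitem{Gai} A. T. Gainov, Identical relations for binary Lie rings, Uspekhi Mat. Nauk 12 (1957), no.~3.
\bibitem{G80} A. N. Grishkov, Structure and representation of binary-Lie algebras, Math. USSR-Izv. 17 (1981), 243--269.
\bibitem{GRS22} A. N. Grishkov, M. N. Rasskazova, I. P. Shestakov, New examples of binary Lie superalgebras and algebras, Algebra i Logika 60 (2021), 557--568.
\bibitem{GRS} A. Grishkov, M. Rasskazova, I. Shestakov, Simple binary Lie and non-Lie superalgebra has solvable even part, J. Algebra 655 (2024).
\bibitem{Kle} E. Kleinfeld, Simple alternative rings, Ann. of Math. 58 (1953), 544--547.
\bibitem{Kuz} E. N. Kuzmin, Engel's theorem for binary Lie algebras, Dokl. Akad. Nauk SSSR 176 (1967), 771--773.
\bibitem{Pos} E. C. Posner, Differentiably simple rings, Proc. Amer. Math. Soc. 11 (1960), 337--343.
\bibitem{Sag} A. A. Sagle, Simple Malcev algebras over fields of characteristic zero, Pacific J. Math. 12 (1962), 1057--1078.
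\bibitem{Sh} I. P. Shestakov, Prime Malcev superalgebras, Math. USSR-Sb. 74 (1993), 101--110.
\bibitem{Sh98} I. P. Shestakov, Simple $(-1,1)$-superalgebras, Algebra and Logic 37 (1998).
\end{thebibliography}

\end{document}
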